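\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Exm}[Thm]{Example}
\theoremstyle{remark}
\newtheorem{Rmk}[Thm]{Remark}

\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\newcommand{\HH}{\mathfrak H}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Mplus}{M_{1/2}^{+\cdots+}(N)^!}

\begin{document}
\title[Borcherds products by restriction to the diagonal]{Borcherds products
for Thompson series by restriction to the diagonal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Kim's product formula for the Hauptmoduln of
$\Gamma_0(N)^*$, $N=1,2,3,5,6$, by restricting a kernel built from level one
forms to the diagonal. It uses neither traces of singular moduli nor theta
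lifts.
\end{abstract}
\maketitle

\section{Introduction}

Let $N\in\{1,2,3,5,6\}$. We view $\Gamma_0(N)$ inside $\Gamma=PSL_2(\Z)$ and
write $\Gamma_0(N)^*\subset PSL_2(\mathbb R)$ for its extension by the
Atkin-Lehner involutions. This group has genus zero and one cusp. Let
$t(\tau)=q^{-1}+O(q)$ be its Hauptmodul, where $q=e^{2\pi i\tau}$ and $\tau$
lies in the upper half plane $\HH$. Let $\Mplus$ be the space of nearly
holomorphic forms (poles allowed at cusps only) of weight $1/2$ on
$\Gamma_0(4N)$ whose Fourier coefficients are supported on the squares modulo
$4N$. It contains $\theta=\sum_{r\in\Z}q^{r^2}$. If $d>0$ and
$-d\equiv\beta^2 \pmod{4N}$ for some $\beta$, we denote by $f_d$ the unique
element of this space of the shape
$$ f_d=q^{-d}+\sum_{D>0}A(D,d)q^D. $$

Write $\QQ_d$ for the set of positive definite integral binary quadratic forms
$Q=[a,b,c]$ of discriminant $-d$. Let $\alpha_Q\in\HH$ be the root of
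$Q(\tau,1)$, and put $w_Q=|\Gamma_Q|$ and $H(d)=\sum_{Q\in\QQ_d/\Gamma}1/w_Q$.
The condition $N|a$ defines a subset $\QQ_{d,N}$, and the further condition
$b\equiv\beta\pmod{2N}$ defines $\QQ_{d,N,\beta}$. We set
$$ \mathcal H_d(t(\tau))=\prod_{Q\in\QQ_{d,N,\beta}/\Gamma_0(N)}
   (t(\tau)-t(\alpha_Q))^{1/w_Q}, $$
each factor having leading coefficient $1$ (see Remark \ref{index} on the index
set). We call $-d$ a \emph{Heegner discriminant} if no form in $\QQ_d$ is
divisible by a prime factor of $N$. This holds in particular when every square
dividing $d$ is coprime to $N$. Finally, $s(u,N)$ denotes the number of primes
dividing both $u$ and $N$. The following theorem is due to Borcherds \cite{B95}
for $N=1$ and to Kim \cite{Kim} for $N>1$.

\begin{Thm}\label{main}
Let $N\in\{1,2,3,5,6\}$, let $-d$ be a Heegner discriminant, and put
$A^*(u^2,d)=2^{s(u,N)}A(u^2,d)$. Then, for $\operatorname{Im}\tau$ large,
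$$ \mathcal H_d(t(\tau))=q^{-H(d)}\prod_{u=1}^\infty(1-q^u)^{A^*(u^2,d)}. $$
\end{Thm}

Zagier \cite{Zagier} deduced the case $N=1$ from his theorem on traces of
singular moduli. Kim's proof starts from Zagier's trace formulas in levels $1$
and $N$. It combines them with Hecke operators on Jacobi forms, the duality
between weights $1/2$ and $3/2$, and the replication formulas for Thompson
series, and it needs a separate induction for $N=6$. A second proof, for prime
$N$ \cite{Kim2}, rests on the regularized theta lift (\cite{B98} Theorem 13.3).

The proof given here uses none of these results. By polynomial interpolation,
$f_d$ is a linear combination of $\theta$ and of Cohen brackets of $\theta$ with
level one forms. For each bracket, the logarithmic derivative of the associated
product is the restriction to the diagonal of an explicit function of two
variables. Its modularity and its poles can be read off from that function. The
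factor $2^{s(u,N)}$ simply counts factorizations of $N$.

Several ideas are borrowed. The kernel is that of Asai, Kaneko and Ninomiya
\cite{AKN}. Cohen brackets are used to compute the $f_d$ in \cite{Zagier} and in
the appendix of \cite{Kim}. Restricting Hecke correspondences to the diagonal is
the method behind the Eichler-Selberg trace formula and behind Zagier's proof of
his level one trace formula, whose two recursions correspond to $N=1$ and
$k=2,4$ below. Our computation of Fourier coefficients follows Selberg's
identity for the Shimura lift of $\theta(\tau)F(4\tau)$ \cite{Cipra}, which is
extended to brackets of holomorphic eigenforms in \cite{CKZ, Wang}. The closest
statement to our Lemma \ref{lift} is due to Deng, Matsusaka and Ono
(\cite{DMO} Theorems 1.2 and 1.3). For $N=1$ and the same six weights, they
derive the corresponding relations among traces from Zagier's theorem. We argue
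in the opposite direction.

After the preliminaries of \S2 we prove the theorem in \S3, and \S4 contains an
example. The existence of $f_d$ comes out of the proof. Its uniqueness is
presupposed by the statement, and for completeness we verify it in the appendix.

\section{Preliminaries}

For $M=\mat{m_1}{m_2}{m_3}{m_4}$ we put $J_M(z)=m_3z+m_4$. Elements of
$\Gamma_0(N)^*$ are represented by matrices of determinant $1$. We write
$\zeta=e^{2\pi iz}$ and $\varphi(X)=X/(1-X)$. The symbols $E_k$, $\Delta$, $j$
have their usual meaning, with $E_0=1$.

\subsection{Heegner points}
We recall two standard facts (\cite{GKZ} \S I.1). First, let
$Q=[a,b,c]\in\QQ_d$ and $\gamma\in\Gamma$. Then $Q\circ\gamma\in\QQ_{d,N,\beta}$
if and only if $\mat{a}{(b+\beta)/2}{(b-\beta)/2}{c}$ annihilates the first
column of $\gamma$ modulo $N$. For a Heegner discriminant this matrix has rank
one modulo each prime $p|N$, so exactly one coset $\gamma\Gamma_0(N)$ qualifies.
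Hence $\QQ_{d,N,\beta}/\Gamma_0(N)\to\QQ_d/\Gamma$ is bijective,
$w_Q=|\Gamma_0(N)_Q|$ for $Q\in\QQ_{d,N,\beta}$, and
\begin{equation}\label{leading}
 \mathcal H_d(t(\tau))=q^{-H(d)}(1+O(q)).
\end{equation}
Second, the involution $W_p$ preserves $\QQ_{d,N}$. It changes the sign of $b$
modulo $2p$ and fixes $b$ modulo $2N/p$. So $\Gamma_0(N)^*/\Gamma_0(N)$ permutes
the possible classes $\beta$ modulo $2N$ transitively, with stabilizers of order
$2^{s(d,N)}$.

For $\alpha\in\HH$ and any $d>0$, let $\varepsilon_d(\alpha)$ be the number of
$Q\in\QQ_{d,N}$ with $\alpha_Q=\alpha$. The order of $t(\tau)-t(\alpha_Q)$ at
$\alpha$ is the number of $\gamma\in\Gamma_0(N)^*$ such that $Q\circ\gamma$ has
the root $\alpha$. The residue of $\frac{d}{d\tau}\log\mathcal H_d(t(\tau))$ at
$\alpha$ therefore counts the $\Gamma_0(N)$-orbits of such pairs
$(Q,\gamma)\in\QQ_{d,N,\beta}\times\Gamma_0(N)^*$. By the second fact, each form
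in $\QQ_{d,N}$ equals $Q\circ\gamma$ for exactly $2^{s(d,N)}$ orbits. Thus
\begin{equation}\label{residue}
 \operatorname{Res}_{\tau=\alpha}\frac{d}{d\tau}\log\mathcal H_d(t(\tau))
 =2^{s(d,N)}\varepsilon_d(\alpha).
\end{equation}

\subsection{A kernel of level one}
Let $k\in\{2,4,6,8,10,14\}$. On forms of weight $2-k$ for $\Gamma$ we normalize
the Hecke operators by $F|_{T(n)}=\sum_M J_M(z)^{k-2}F(Mz)$, where $M$ runs over
the integral matrices of determinant $n$ modulo $SL_2(\Z)$ on the left. These
operators commute, and
\begin{equation}\label{hecke}
 \Big(\sum_m a(m)\zeta^m\Big)\Big|_{T(n)}
 =\sum_{\substack{lx=n\\ l,x\ge1}}x^{k-1}\sum_{y\in\Z}a(xy)\zeta^{ly}.
\end{equation}
Define
$$ (g,h,F_1)=\begin{cases}
 (E_{14}/\Delta,\ 1,\ j-744), & k=2,\\
 (E_k,\ E_{14-k}/\Delta,\ E_{14-k}/\Delta), & k>2,\end{cases}
 \qquad K(\tau,z)=\frac{g(\tau)h(z)}{j(\tau)-j(z)}. $$
In every case $gh=-j'/2\pi i$. For $n\ge1$ put $F_n=F_1|_{T(n)}$ and
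$K_n=K|_{T(n)}$, the operator acting on $z$. Then $K_n$ has weight $k$ in $\tau$
and weight $2-k$ in $z$. By (\ref{hecke}), $F_n=\zeta^{-n}+O(1)$, with constant
term zero if $k=2$. This property characterizes $F_n$ among nearly holomorphic
forms of weight $2-k$. When $k$ and $n$ are fixed we write
$F_n=\sum_m a(m)\zeta^m$.

For a matrix $M$ of positive determinant let
$$ S_M(\tau,z)=\frac1{2\pi i}\,\frac{J_M(z)^{k-2}}{Mz-\tau}. $$
We say that a function on $\HH\times\HH$ has \emph{polar part}
$\sum\lambda_MS_M$ if, near each point $(\tau_0,z_0)$, it becomes holomorphic
after subtracting the finitely many terms with $Mz_0=\tau_0$.

\begin{Lem}\label{kernel}
{\rm (i)} $2K_n$ has polar part $\sum S_M$, summed over all integral $M$ of
determinant $n$.
\par\noindent
{\rm (ii)} In a region where $\operatorname{Im}\tau$ and $\operatorname{Im}z$
both exceed a suitable constant, we have the identity of meromorphic functions
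$$ K_n(\tau,z)=\mathrm{const}
   +\sum_{x\ge1}\sum_{y\in\Z}x^{k-1}a(xy)\varphi(q^x\zeta^y). $$
\end{Lem}

\begin{proof}
(i) The poles of $K$ lie on the curves $\tau=\gamma z$, $\gamma\in\Gamma$. Since
$gh=-j'/2\pi i$, the function $K-S_I$ is holomorphic at $(z_0,z_0)$ whenever
$j'(z_0)\ne0$. By modularity in $z$, the assertion for $n=1$ holds outside the
discrete set of pairs of elliptic points. It then holds everywhere, because
isolated singularities in two variables are removable. The general case follows
from $J_M(z)^{k-2}S_\gamma(\tau,Mz)=S_{\gamma M}(\tau,z)$.

(ii) Near $q=\zeta=0$, the difference $j(\tau)-j(z)$ is $(\zeta-q)/(q\zeta)$
times a unit. So $(\zeta-q)K$ is holomorphic there, and by (i) so is
$K-q/(\zeta-q)$. If $k=2$, the latter function equals $1$ at $\zeta=0$. Thus for
$m\ge1$ the coefficient of $q^m$ in $K$, which is $h(z)$ times a polynomial in
$j(z)$, has the property that characterizes $F_m$. This gives the expansion
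$K=\mathrm{const}+\sum_{m\ge1}F_m(z)q^m$ of \cite{AKN}, the constant being zero
if $k>2$. It is valid when $\operatorname{Im}\tau$ is large in terms of $z$.

Now apply $T(n)$ and use $F_m|_{T(n)}=F_n|_{T(m)}$. Inserting (\ref{hecke}) and
summing over $l$ gives the stated series. Only finitely many terms have $y<0$.
The other terms converge absolutely and uniformly for small $|q|$ and $|\zeta|$,
by the standard bound $a(m)=O(e^{C\sqrt m})$ and $\sqrt{xy}\le x+y$. The
identity therefore continues to the whole region.
\end{proof}

\subsection{Cohen brackets}
Write $k=2\nu+2$. If $\rho_1+\rho_2=r$ and $\rho_1\rho_2=m$, put
$$ P_k(r,m)=\frac{\rho_1^{k-1}-\rho_2^{k-1}}{\rho_1-\rho_2}
   =\sum_{l=0}^{\nu}\binom{\nu+l}{2l}r^{2l}(-m)^{\nu-l}. $$
With $a(m)$ the coefficients of $F_n$ as above, define
\begin{equation}\label{bracket}
 \theta_{k,n}=\sum_{r,m\in\Z}P_k(r,-Nm)\,a(m)\,q^{r^2+4Nm}.
\end{equation}
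If $G_1$, $G_2$ transform with weights $\kappa_1$, $\kappa_2$, their bracket
$$ [G_1,G_2]_\nu=(2\pi i)^{-\nu}\sum_{l=0}^\nu(-1)^l
  \binom{\nu+\kappa_1-1}{\nu-l}\binom{\nu+\kappa_2-1}{l}G_1^{(l)}G_2^{(\nu-l)} $$
transforms with weight $\kappa_1+\kappa_2+2\nu$ (\cite{Cohen} \S7). Take
$\kappa_1=1/2$ and $\kappa_2=-2\nu$. Since
$(-1)^l4^{\nu-l}\binom{\nu-1/2}{\nu-l}\binom{-\nu-1}{l}
 =\binom{2\nu}{\nu}\binom{\nu+l}{2l}$, we have
$[\theta,F_n(4N\tau)]_\nu=\binom{2\nu}{\nu}\theta_{k,n}$. Hence
$\theta_{k,n}\in\Mplus$.

\section{Proof of Theorem \ref{main}}

The theorem will follow quickly from two lemmas.

\begin{Lem}\label{span}
If $d>0$ and $-d$ is a square modulo $4N$, then some linear combination of
$\theta$ and the $\theta_{k,n}$ is $q^{-d}+O(q)$, and so equals $f_d$.
\end{Lem}

\begin{proof}
Let $R$ consist of the least non-negative square root of each square modulo
$4N$. Thus $R=\{0,\dots,N\}$ for $N\le5$, and $R=\{0,1,2,3,4,6\}$ for $N=6$.
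Write $d=4Nn-r_0^2$ with $r_0\in R$, and use induction on $n\ge1$. The terms of
$\theta_{k,n}$ with negative exponent are
$$ \sum_{r^2<4Nn}P_k(r,Nn)\,q^{r^2-4Nn}. $$
Those with $|r|\notin R$ can be removed by the induction hypothesis, and a
constant term can be removed by $\theta$. So it suffices to show that linear
combinations of the six polynomials $P_k(r,Nn)$ take arbitrary values on
$R_n=\{r\in R: r^2<4Nn\}$.

The polynomials with $k\le10$ span all polynomials in $r^2$ of degree at most
$4$. This settles the case $|R_n|\le5$. Otherwise $R_n=R$ has six elements,
$N\in\{5,6\}$ and $n\ge2$. A nontrivial combination vanishing on $R$ would then
be a nonzero multiple of
$$ \prod_{x\in R}(r^2-x^2)=r^{12}-11N\,r^{10}+\cdots. $$
This is impossible, because $P_{14}(r,Nn)=r^{12}-11Nn\,r^{10}+\cdots$. So
evaluation on $R$ is injective, and hence bijective.
\end{proof}

For $f=\sum c(D)q^D\in\Mplus$ put $c^*(D)=2^{s(D,N)}c(D)$ for all $D\in\Z$. Note
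that $2^{s(0,N)}$ is the number of divisors of $N$. We call a meromorphic
function $L$ on $\HH$ a \emph{lift} of $f$ if it satisfies the following
conditions, which are linear in $(f,L)$.
\begin{itemize}
\item[(a)] For all $\gamma\in\Gamma_0(N)^*$,
 $$J_\gamma(\tau)^{-2}L(\gamma\tau)
  =L(\tau)-\frac{c^*(0)}{2\pi i}\,\frac{J_\gamma'(\tau)}{J_\gamma(\tau)}.$$
\item[(b)] The poles of $L$ are simple, and $-2\pi iL$ has residue
 $\sum_{d>0}c^*(-d)\varepsilon_d(\alpha)$ at each $\alpha\in\HH$.
\item[(c)] $L(\tau)=\mathrm{const}+\sum_{u\ge1}u\,c^*(u^2)\varphi(q^u)$ for
 $\operatorname{Im}\tau$ large.
\end{itemize}

\begin{Lem}\label{lift}
The forms $\theta$ and $\theta_{k,n}$ have lifts.
\end{Lem}

\begin{proof}
For $e|N$ let $\delta_e=e^{-1/2}\mat e001$. Acting on the right, $\Gamma_0(N)$
fixes each coset $\Gamma\delta_e$, and $W_p$ interchanges $\Gamma\delta_e$ and
$\Gamma\delta_{ep}$ for $p\nmid e$. So $\Gamma_0(N)^*$ permutes the pairs
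$(\Gamma\delta_{e_1},\Gamma\delta_{e_2})$ with $e_1e_2=N$. In particular
$\Pi(\tau)=\prod_{e|N}\Delta(e\tau)$ is a form of weight $12\cdot2^{s(0,N)}$ on
$\Gamma_0(N)^*$ without zeros in $\HH$. It follows that
$$ -\frac1{24\pi i}\frac{\Pi'}{\Pi}
   =\mathrm{const}+2\sum_{e|N}\sum_{m\ge1}em\,\varphi(q^{em}) $$
is a lift of $\theta$.

Now let $c(D)$ be the coefficients of $\theta_{k,n}$, and define
$$ G(\tau,z)=2\sum_{e_1e_2=N}e_1^{k-1}K_n(e_1\tau,e_2z). $$
Since $e_1^{k-1}=N^{k/2-1}e_1^{k/2}e_2^{1-k/2}$, the summands are, up to a
common factor, the transforms of $K_n$ by $(\delta_{e_1},\delta_{e_2})$ in
weight $(k,2-k)$. Therefore
\begin{equation}\label{invariance}
 J_\gamma(\tau)^{-k}J_\gamma(z)^{k-2}G(\gamma\tau,\gamma z)=G(\tau,z)
 \qquad(\gamma\in\Gamma_0(N)^*).
\end{equation}

Suppose that $N|XY$. A prime factor of $N$ divides at least one of $X$ and $Y$,
and it divides both exactly when it divides $X+Y$. As $N$ is squarefree, there
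are thus $2^{s(X+Y,N)}$ factorizations $N=e_1e_2$ with $e_1|X$ and $e_2|Y$. So
Lemma \ref{kernel} (ii) gives
\begin{equation}\label{expansion}
 G=\mathrm{const}+2\sum_{\substack{X\ge1,\ Y\in\Z\\ N|XY}}
   2^{s(X+Y,N)}X^{k-1}a(XY/N)\,\varphi(q^X\zeta^Y).
\end{equation}
Next, $e_1^{k-1}S_M(e_1\tau,e_2z)=S_{\widetilde M}(\tau,z)$ with
$\widetilde M=\mat{e_2m_1}{m_2}{Nm_3}{e_1m_4}$. We apply the same count to the
diagonal entries of $\widetilde M$. By Lemma \ref{kernel} (i), $G$ has polar
part
\begin{equation}\label{polar}
 \sum_{\det M=Nn,\ N|m_3}2^{s(\operatorname{tr}M,N)}S_M
 \qquad(M\text{ integral}).
\end{equation}

Only scalar matrices $\lambda I$ give a pole along the diagonal. They satisfy
$\lambda^2=Nn$, so $N|\lambda$, and they contribute $\mu/(2\pi i(z-\tau))$ with
$\mu=2^{s(0,N)}\sum_{\lambda^2=Nn}\lambda^{k-2}$ (a possibly empty sum). Since
$P_k(2\lambda,\lambda^2)=(k-1)\lambda^{k-2}$ and $P_k(0,0)a(0)=0$, formula
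(\ref{bracket}) shows that $c^*(0)=(k-1)\mu$. We claim that the meromorphic
function
$$ L(\tau)=\Big(G(\tau,z)-\frac{\mu}{2\pi i(z-\tau)}\Big)\Big|_{z=\tau} $$
is a lift of $\theta_{k,n}$.

\smallskip
(a) By (\ref{invariance}) and
$\gamma z-\gamma\tau=(z-\tau)/(J_\gamma(z)J_\gamma(\tau))$,
$$ J_\gamma(\tau)^{-2}L(\gamma\tau)-L(\tau)
 =-\frac{\mu}{2\pi i}\lim_{z\to\tau}
   \frac{(J_\gamma(z)/J_\gamma(\tau))^{k-1}-1}{z-\tau}
 =-\frac{(k-1)\mu}{2\pi i}\,\frac{J_\gamma'(\tau)}{J_\gamma(\tau)}. $$

(b) A pole of $L$ at $\alpha$ comes from the non-scalar matrices in
(\ref{polar}) that fix $\alpha$. These are the matrices
$$ M=\pm\begin{pmatrix}(r-b)/2&-c\\ a&(r+b)/2\end{pmatrix},\qquad
   d=4Nn-r^2>0,\quad Q=[a,b,c]\in\QQ_{d,N},\quad\alpha_Q=\alpha. $$
Each has multiplicity $2^{s(r,N)}=2^{s(d,N)}$. Put
$\rho=a\alpha+(r+b)/2=(r+i\sqrt d)/2$. The function
$$ -2\pi i\,S_M(\tau,\tau)=\frac{(a\tau+(r+b)/2)^{k-1}}{Q(\tau,1)} $$
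has a simple pole at $\alpha$ with residue $\rho^{k-1}/(\rho-\bar\rho)$.
Changing $r$ to $-r$ changes $\rho$ to $-\bar\rho$. So each $Q$ contributes in
total
$$ 2^{s(d,N)}\sum_{r^2=4Nn-d}\frac{2\rho^{k-1}}{\rho-\bar\rho}
  =2^{s(d,N)}\sum_{r^2=4Nn-d}P_k(r,Nn)=c^*(-d). $$

(c) Only finitely many terms of (\ref{expansion}) have $X+Y\le0$. Those with
$X+Y=0$ depend on $z-\tau$ alone, as does the term subtracted from $G$, so
together they add a constant to $L$. In the remaining terms we put $\zeta=q$.
Where $X+Y<0$ we replace $(X,Y)$ by $(-X,-Y)$. This only changes the constant,
because $k-1$ is odd and $\varphi(q^{-u})=-1-\varphi(q^u)$. The coefficient of
$\varphi(q^u)$, $u\ge1$, is now $2^{s(u,N)}$ times
$$ 2\sum_{\substack{X+Y=u\\ N|XY}}X^{k-1}a(XY/N)
  =\sum_{\substack{X+Y=u\\ N|XY}}(X^{k-1}+Y^{k-1})\,a(XY/N), $$
where $X$ and $Y$ have arbitrary signs. The pair $(r,m)=(X-Y,XY/N)$ runs over
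the integer solutions of $r^2+4Nm=u^2$, and $X^{k-1}+Y^{k-1}=uP_k(r,-Nm)$. By
(\ref{bracket}) the sum equals $u\,c(u^2)$.
\end{proof}

We can now prove the theorem. By Lemmas \ref{span} and \ref{lift}, $f_d$ has a
lift $L$. Consider the differential
$$ \omega=\Big(\frac{d}{d\tau}\log\mathcal H_d(t(\tau))+2\pi iL(\tau)\Big)d\tau. $$
It is $\Gamma_0(N)^*$-invariant by (a), since $f_d$ has no constant term. It is
holomorphic on $\HH$ by (b) and (\ref{residue}). By (c) and (\ref{leading}) it
has at most a simple pole at the only cusp. A nonzero differential on the
Riemann sphere has at least two poles, counted with multiplicity, so
$\omega=0$. Hence (c) gives
$$ q\frac{d}{dq}\log\mathcal H_d(t(\tau))
   =\mathrm{const}-\sum_{u\ge1}A^*(u^2,d)\frac{uq^u}{1-q^u}. $$
Integrating, and fixing the two constants by (\ref{leading}), we obtain Theorem
\ref{main}. \qed

\begin{Rmk}\label{index}
In the 2002 preprint version of \cite{Kim} the product $\mathcal H_d$ is indexed
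by $\QQ_{d,N}/\Gamma_0(N)^*$, which is identified there with $\QQ_d/\Gamma$.
Whenever these two sets have the same size, for instance if $(d,N)=1$, the
surjection $\QQ_{d,N,\beta}/\Gamma_0(N)\to\QQ_{d,N}/\Gamma_0(N)^*$ is bijective
and that product agrees with ours factor by factor. Otherwise the classes must
be counted with the multiplicities given by this surjection, or the leading term
would not be $q^{-H(d)}$. For example, if $N=5$ and $d=15$, then $H(d)=2$, but
$W_5$ interchanges the two classes $[5,5,2]$ and $[10,-5,1]$. Our index set is
the one with which Kim restates the theorem in \cite{Kim2}.
\end{Rmk}

\begin{Rmk}
The Heegner condition was used only for the first fact in \S2.1. The formula
therefore holds for every $d>0$ with $-d$ a square modulo $4N$, if $w_Q$ is
replaced by $|\Gamma_0(N)_Q|$ and $H(d)$ by the sum of the resulting exponents.
\end{Rmk}

\section{Traces and an example}

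Comparing the coefficients of $q^{1-H(d)}$ in Theorem \ref{main} gives
$$ \sum_{Q\in\QQ_{d,N,\beta}/\Gamma_0(N)}\frac{t(\alpha_Q)}{w_Q}=A(1,d). $$
Thus the evaluation of the traces, which is the starting point in \cite{Zagier}
and \cite{Kim}, is here a consequence.

\begin{Exm}
Let $N=2$ and $d=4$, so that $n=1$ and $R=\{0,1,2\}$ in Lemma \ref{span}. The
interpolating polynomial is $r^2(r^2-1)/24=(P_6+5P_4+6P_2)(r,2)/24$. For
$k=2,4,6$ the form $F_1$ begins with
$$ q^{-1}+196884q,\qquad q^{-1}-240-141444q,\qquad q^{-1}+504+73764q, $$
respectively. So $f_4=(\theta_{6,1}+5\theta_{4,1}+6\theta_{2,1})/24$, and
(\ref{bracket}) gives $A(1,4)=-52$, $A(4,4)=272$ and $A(9,4)=-8244$. In agreement
with \cite{Kim} \S4, we find
$$ (t(\tau)+104)^{1/2}
   =q^{-1/2}(1-q)^{-52}(1-q^2)^{544}(1-q^3)^{-8244}\cdots. $$
\end{Exm}

\section*{Appendix}

We check that $f_d$ is unique, that is, that a form $f\in\Mplus$ with $f=O(q)$
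vanishes (compare \cite{Kim} \S2 and \cite{Kim2} \S3). For squarefree $N$, the
theorem of Serre and Stark \cite{SS} says that every holomorphic form of weight
$1/2$ and trivial character on $\Gamma_0(4N)$ is a multiple of $\theta$. So it
is enough to show that $f$ is holomorphic at each cusp $x\in\mathbb Q$. This is
clear if $4N$ divides the denominator of $x$, since $x$ is then equivalent to
$\infty$.

Let $p$ be an odd prime factor of $N$ and $v$ a non-residue modulo $p$. The
condition on the Fourier coefficients gives
$$ f(\tau)=-\sum_{l=1}^{p-1}e^{-2\pi ivl/p}f(\tau+\tfrac lp),\qquad
   f(\tau)=\tfrac{1-i}2f(\tau+\tfrac14)+\tfrac{1+i}2f(\tau-\tfrac14). $$
These identities reduce us to denominators divisible by both $4$ and $N$, which
finishes the proof for odd $N$.

For $N=2,6$ there remains the cusp $1/(2N)=\sigma\infty$, where
$\sigma=\mat10{2N}1$. The function
$$ f(\tau)-f(\tau+\tfrac12)
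   =\tfrac12\sum_{l=1,3,5,7}e^{-2\pi il/8}f(\tau+\tfrac l8) $$
is holomorphic at this cusp. For $\gamma=\mat{m_1}{m_2}{m_3}{m_4}\in\Gamma_0(4)$
let $\vartheta_\gamma(\tau)=\theta(\gamma\tau)/\theta(\tau)$, so that
$\vartheta_\gamma^2=\big(\frac{-4}{m_4}\big)J_\gamma$. The cusp has width one,
so $\tilde f(\tau)=f(\sigma\tau)/\vartheta_\sigma(\tau)$ is a Laurent series in
$q$. We have $\sigma\tau+\frac12=\sigma_1(\tau-\frac12)$ with
$\sigma_1=\mat{N+1}{N/2+1}{2N}{N+1}\in\Gamma_0(4N)\sigma$. Since
$N+1\equiv3\pmod4$, we also have
$\vartheta_{\sigma_1}(\tau-\frac12)^2=-\vartheta_\sigma(\tau)^2$. Hence
$$ \frac{f(\sigma\tau)-f(\sigma\tau+\frac12)}{\vartheta_\sigma(\tau)}
   =\tilde f(\tau)\pm i\tilde f(\tau-\tfrac12). $$
The left side has no pole at $q=0$. On the right, the $m$-th coefficient of
$\tilde f$ is multiplied by $1\pm i(-1)^m\ne0$. So $\tilde f$ has no pole either,
as required.

\begin{thebibliography}{99}
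\bibitem{AKN} T. Asai, M. Kaneko and H. Ninomiya, \emph{Zeros of certain modular
functions and an application}, Comment. Math. Univ. St. Paul. 46 (1997),
93--101.
\bibitem{B95} R. E. Borcherds, \emph{Automorphic forms on
$O_{s+2,2}(\mathbb R)$ and infinite products}, Invent. Math. 120 (1995),
161--213.
\bibitem{B98} R. E. Borcherds, \emph{Automorphic forms with singularities on
Grassmannians}, Invent. Math. 132 (1998), 491--562.
\bibitem{CKZ} Y. Choie, W. Kohnen and Y. Zhang, \emph{On Rankin-Cohen brackets
of Hecke eigenforms and modular forms of half-integral weight},
arXiv:2405.16745.
\bibitem{Cipra} B. A. Cipra, \emph{On the Shimura lift, apr\`es Selberg},
J. Number Theory 32 (1989), 58--64.
\bibitem{Cohen} H. Cohen, \emph{Sums involving the values at negative integers
of $L$-functions of quadratic characters}, Math. Ann. 217 (1975), 271--285.
\bibitem{DMO} Y. Deng, T. Matsusaka and K. Ono, \emph{Eichler-Selberg relations
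for singular moduli}, arXiv:2406.14280.
\bibitem{GKZ} B. Gross, W. Kohnen and D. Zagier, \emph{Heegner points and
derivatives of $L$-series. II}, Math. Ann. 278 (1987), 497--562.
\bibitem{Kim} C. H. Kim, \emph{Borcherds products associated with certain
Thompson series}, arXiv:math/0203076.
\bibitem{Kim2} C. H. Kim, \emph{Traces of singular values and Borcherds
products}, arXiv:math/0305183.
\bibitem{SS} J.-P. Serre and H. M. Stark, \emph{Modular forms of weight $1/2$},
in Modular Functions of One Variable VI, Lecture Notes in Math. 627, Springer,
1977, 27--67.
\bibitem{Wang} W. Wang, \emph{Shimura lift of Rankin-Cohen brackets of
eigenforms and theta series}, arXiv:2406.14254.
\bibitem{Zagier} D. Zagier, \emph{Traces of singular moduli}, in Motives,
Polylogarithms and Hodge Theory, Part I, International Press, 2002, 211--244.
\end{thebibliography}
\end{document}
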